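\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{Trimming cycles is hard, trimming forests is hard,\\ but trimming both can be easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\rem}{\mathrm{Rem}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\TT}{\mathcal T}

\begin{document}
\maketitle

\begin{abstract}
For a family of graphs $\HH$, let $\rem_\HH(G)$ be the least number of edges that must be deleted from $G$ to destroy all copies of members of $\HH$. Yannakakis asked in 1981 for general conditions under which problems of this kind are NP-hard. When $\HH$ consists of one graph, the answer is known by work of Gishboliner, Levanzov and Shapira and of Gishboliner and Honest: the problem is polynomial for star forests and NP-hard for all other graphs.

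We study arbitrary families, finite or infinite. We prove that computing $\rem_\HH(G)$ is NP-hard whenever the bipartite members of $\HH$ have bounded girth. This contains the theorem of Gishboliner and Honest and the NP-hardness theorem of Alon, Shapira and Sudakov, and it covers every finite family without a forest. We also prove hardness for every family of forests without a star forest. For finite families both results rule out approximation schemes, so a single forbidden graph gives either a polynomial problem or one that is hard to approximate. These results suggest that every finite family without a star forest is hard. We show that this is false unless $\mathrm{P}=\mathrm{NP}$, by giving a polynomial algorithm for a family of five graphs, each of which is NP-hard on its own.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background on edge-deletion problems}

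A graph is {\em $\HH$-free} if it has no subgraph, induced or not, isomorphic to a member of the family $\HH$. The properties of this form are exactly the {\em monotone} graph properties. We write $\rem_\HH(G)$ for the least number of edge deletions that make $G$ an $\HH$-free graph, and $\rem_H(G)$ when $\HH=\{H\}$. Yannakakis \cite{Yannakakis} proved that several edge-deletion problems are NP-hard, and asked for theorems that treat whole classes of properties at once. Gishboliner, Levanzov and Shapira \cite{GLS} singled out the following form of his question.

\begin{problem}\label{prob:main}
For which families $\HH$ is it NP-hard to compute $\rem_\HH(G)$?
\end{problem}

Early results dealt with cycles \cite{Yannakakis} and with $3$-connected graphs \cite{AH,WAN}. Alon, Shapira and Sudakov \cite{ASS} proved that the problem is NP-hard for every nonempty family with no bipartite member. For finite families this was reproved and extended to hypergraphs in \cite{GLShyper}. These two proofs work with dense inputs, and do not apply once a bipartite graph is forbidden.

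The case of one forbidden graph has now been settled. A {\em star forest} is a graph whose components are all stars, where $K_1$ and $K_2$ count as stars. The main theorem of \cite{GLS} states that for a forest $H$, computing $\rem_H(G)$ takes polynomial time if $H$ is a star forest and is NP-hard otherwise. It was conjectured there that every $H$ containing a cycle is NP-hard as well, and Gishboliner and Honest \cite{GH} recently proved this.

Hardness for single graphs does not pass to families. For example, every cycle gives an NP-hard problem, while forbidding all cycles only asks for a spanning forest. The natural guess is that this cannot happen for finite families.

\begin{problem}\label{prob:finite}
Is computing $\rem_\HH(G)$ NP-hard for every nonempty finite family $\HH$ that contains no star forest?
\end{problem}

\subsection{Our main results}

Our reductions give hardness of approximation, in the following sense.

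\begin{definition}
A family $\HH$ is {\em gap-hard} if for some $\varepsilon>0$ it is NP-hard to distinguish, given a graph $G$ and a number $m$, between $\rem_\HH(G)\le m$ and $\rem_\HH(G)>m+\varepsilon\cdot e(G)$.
\end{definition}

If $\HH$ is gap-hard, then neither $\rem_\HH(G)$ nor $e(G)-\rem_\HH(G)$ has a polynomial-time approximation scheme, unless $\mathrm P=\mathrm{NP}$. Our main hardness result is as follows.

\begin{theorem}\label{thm:girth}
Let $\HH$ be a nonempty family of graphs, finite or infinite. Suppose that for some $g$, every bipartite member of $\HH$ contains a cycle of length at most $g$. Then computing $\rem_\HH(G)$ is NP-hard. If moreover $\HH$ is finite or has a bipartite member, then $\HH$ is gap-hard.
\end{theorem}

In other words, a monotone property that fails for some graph is NP-hard as soon as it holds for all bipartite graphs of sufficiently large girth. In particular, every finite family without a forest is gap-hard. The family of all cycles shows that the bound $g$ cannot be dropped. At the other extreme, we have the following strengthening of the hardness theorem of \cite{GLS}.

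\begin{theorem}\label{thm:forests}
Every nonempty family of forests, finite or infinite, that contains no star forest is gap-hard.
\end{theorem}

Together with the algorithm of \cite{GLS} for star forests, these theorems sharpen the dichotomy for a single graph.

\begin{corollary}
Let $H$ be a graph with at least one edge. If $H$ is a star forest then $\rem_H(G)$ can be computed in polynomial time. Otherwise $\{H\}$ is gap-hard.
\end{corollary}

Theorems \ref{thm:girth} and \ref{thm:forests} answer Problem \ref{prob:finite} positively when no member of $\HH$ is a forest, and when all members are. Our last result shows that in between the answer is negative, unless $\mathrm P=\mathrm{NP}$. A walk is {\em non-backtracking} if it never uses the same edge twice in a row. An {\em $\ell$-tripod} consists of three non-backtracking walks of length $\ell$ that start at one vertex and have distinct first edges. Let $\TT_\ell$ be the family of graphs that are the union of the walks of an $\ell$-tripod. This family is finite, and its only forest is the tree with three legs of length $\ell$. Hence it contains no star forest when $\ell\ge2$.

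\begin{theorem}\label{thm:tripod}
For every $\ell\geq 1$, $\rem_{\TT_\ell}(G)$ can be computed in polynomial time.
\end{theorem}

A graph is $\TT_2$-free if and only if every vertex has at most two neighbors that are not leaves. It suffices to forbid five graphs: the tree with three legs of length $2$, a triangle with a pendant path of length $2$, a $4$-cycle with a pendant path of length $2$, $K_4$ minus an edge, and $K_{2,3}$. Taking $\ell$ large shows that the hypothesis of Theorem \ref{thm:girth} cannot be relaxed to allow even one forest, however large that forest is required to be.

\subsection{Comparison to previous results}

The standard reduction from vertex cover has a hub $z$, an edge $zv$ for each vertex $v$ of the input, and for each input edge $uv$ a copy of $H$ through $zu$ and $zv$. It is described in \cite{GLS}, and it underlies \cite{AlonStav} and \cite{GH}. The difficulty is to rule out unintended copies of $H$. In \cite{GH} this is done by a structural analysis, first for $2$-connected $H$ and then in general. We change the reduction in two ways. The copies of $H$ share a whole independent set $S\ni z$. Moreover, we use {\em all} edges of $H$ at $z$, and a gap problem on hypergraphs lets us keep at most one of them in each copy. This doubles the distances between neighbors of $z$, so one extremal choice of $(H,S,z)$ excludes all members of $\HH$ at once. When $\HH$ is infinite and has no bipartite member, we simply quote \cite{ASS}.

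For Theorem \ref{thm:forests} we follow the idea of \cite{GLS} of reducing from clique factors through the equality case of the Erd\H os--S\'os conjecture. That conjecture was proved in 2026 (see \cite{Cummings} for its history), and Riordan and Scott \cite{RS} determined its extremal graphs. Given their theorem, NP-hardness for families of forests is a routine extension of \cite{GLS}. The new ingredient is a stability lemma, which gives the gap.

The algorithm of Theorem \ref{thm:tripod} is in the tradition of alternating-walk arguments for graph factors \cite{LP}, and calls a matching algorithm as a subroutine.

\paragraph{Paper overview:} Theorems \ref{thm:girth}, \ref{thm:forests} and \ref{thm:tripod} are proved in Sections \ref{sec:girth}, \ref{sec:forests} and \ref{sec:tripod}, which can be read independently. Section \ref{sec:concluding} describes what remains open.

\paragraph{Notation:} We write $v(G)$, $e(G)$ and $d_G(v)$ for the order of $G$, its size, and the degree of $v$, and we put $\ex(G,\HH)=e(G)-\rem_\HH(G)$. A hypergraph has {\em girth greater than $g$} if its incidence graph has no cycle of length at most $2g$. A set of its vertices is {\em independent} if it contains no hyperedge, and {\em scattered} if it meets every hyperedge at most once.

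\section{Proof of Theorem \ref{thm:girth}}\label{sec:girth}

We first prepare the problem from which we reduce. The proof combines two known ideas: the conflict graph of Feige, Goldwasser, Lov\'asz, Safra and Szegedy \cite{FGLSS}, and sparsification by a hypergraph of large girth, as in \cite{EH,Kun}. Sparsified hypergraphs were used for vertex-deletion problems in \cite{GL}.

\begin{lemma}\label{lem:source}
For all $t,g\ge2$ there are $\Delta,\delta>0$ for which the following is NP-hard. Given a $t$-uniform hypergraph $\GG$ with $n$ vertices, maximum degree at most $\Delta$ and girth greater than $g$, and an integer $m\ge\delta n$, distinguish between the following cases.
\begin{itemize}
\item[{\em Yes:}] $\GG$ has a scattered set of size $m$.
\item[{\em No:}] Every independent set of $\GG$ has size at most $m/2$.
\end{itemize}
\end{lemma}

\begin{proof}
A Label Cover instance is a bipartite graph, whose vertices are called variables, together with a set of allowed pairs in $\Sigma\times\Sigma$ for each edge. For every $\eta>0$ there are a finite alphabet $\Sigma$ and a degree bound for which it is NP-hard to distinguish instances in which some labeling of the variables satisfies all edges from instances in which no labeling satisfies more than an $\eta$-fraction of them \cite{ALMSS,Raz,Feige}. Take $\eta=1/(4t^4)$ and an instance with $m_0$ edges.

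Define a hypergraph $\GG_0$ with a vertex $(uv,a,b)$ for each edge $uv$ and each pair $(a,b)$ allowed on it. We say that this vertex assigns $a$ to $u$ and $b$ to $v$. The hyperedges are the $t$-sets that assign $t$ distinct labels to a common variable. Then $\GG_0$ has bounded degree and $n_0\le|\Sigma|^2m_0$ vertices. A labeling that satisfies all edges gives a scattered set of size $m_0$. An independent set $I$ assigns fewer than $t$ labels to each variable. If we label each variable at random by one of these, then every edge occurring in $I$ is satisfied with probability at least $t^{-2}$. So in the negative case at most $t^2\eta m_0$ edges occur in $I$, each at most $t^2$ times, and $|I|\le m_0/4$.

It remains to increase the girth. Greedily find a coloring $c:V(\GG_0)\to[Q]$, with $Q\geq t$ constant, in which distinct vertices joined by a path of at most $g$ hyperedges have distinct colors. Put $\gamma=1/(4|\Sigma|^2)$. There is a fixed $t$-uniform hypergraph $\KK$ of girth greater than $g$, with vertex classes $U_1,\dots,U_Q$ of a common size $N$, such that:
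\begin{itemize}
\item[$(*)$] for any $t$ subsets of size at least $\gamma N$ of $t$ distinct classes, some hyperedge meets all of them.
\end{itemize}
Indeed, let $N$ be large and take each $t$-set meeting $t$ classes independently with probability $N^{1-t+1/(2g)}$. The expected number of cycles through at most $g$ hyperedges is $O(N^{1/2})$. By Chernoff's inequality and a union bound over at most $2^{QN}$ choices, with high probability every choice in $(*)$ is met by at least $N$ hyperedges. Now delete one hyperedge from each short cycle.

The vertices of $\GG$ are the pairs $(v,x)$ with $v\in V(\GG_0)$ and $x\in U_{c(v)}$. Its hyperedges are the $t$-sets whose two projections are hyperedges of $\GG_0$ and of $\KK$. Put $m=m_0N$. The degrees of $\GG$ are bounded, and it has at most $|\Sigma|^2m$ vertices. By the choice of $c$, the map $(v,x)\mapsto x$ is injective on the union of the hyperedges of any cycle through at most $g$ hyperedges. Such a cycle would therefore give one in $\KK$, so $\GG$ has girth greater than $g$.

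The preimage of a scattered set of $\GG_0$ is scattered, which settles the positive case. If $I$ is independent in $\GG$, then by $(*)$ the vertices of $\GG_0$ with at least $\gamma N$ preimages in $I$ form an independent set. In the negative case this gives $|I|\le m_0N/4+\gamma Nn_0\le m/2$.
\end{proof}

Let $\CC$ be either the class of forests or the class of $c$-colorable graphs for some $c\ge2$. In both cases $\CC$ contains $K_2$ and is closed under subgraphs, and a graph lies in $\CC$ if and only if all its blocks do. Given $g\ge 3$, call a graph {\em good} if all its subgraphs on at most $g$ vertices lie in $\CC$.

\begin{lemma}\label{lem:reduction}
Suppose that no member of $\HH$ is good, but some $H\in\HH$ has an independent set $S$ such that $H-S$ is good. Then $\HH$ is gap-hard. If all members of $\HH$ are bipartite, this holds even for bipartite inputs.
\end{lemma}

\begin{proof}
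Call $(H,S)$ {\em admissible} if $H\in\HH$, the set $S$ is independent in $H$, and $H-S$ is good. Let $s\ge1$ be the least size of $S$ in an admissible pair. For an admissible pair with $|S|=s$ and for $z\in S$, let $\lambda(H,S,z)$ be the least distance in $H-S$ between two distinct neighbors of $z$.

We claim that $\lambda(H,S,z)\le g$. By the minimality of $s$, the graph $H-(S\setminus\{z\})$ is not good. So it has a $2$-connected subgraph on at most $g$ vertices that is not in $\CC$. This subgraph contains $z$, since $H-S$ is good, and a cycle through $z$ in it proves the claim. We may therefore fix a triple $(H,S,z)$ for which $\lambda=\lambda(H,S,z)$ is as large as possible. Put $t=d_H(z)\ge2$.

Let $(\GG,m)$ be an instance of Lemma \ref{lem:source} with $n$ vertices. Start with the vertex set $S\cup V(\GG)$. For each hyperedge $e$, add a copy $H_e$ of $H$ in which each vertex of $S$ plays its own role, the vertices of $e$ play the neighbors of $z$ in any order, and all other vertices are new. Let $G$ be the union of these copies. Then $e(G)=O(n)$, and $S$ is independent in $G$. If $H$ is bipartite then so is $G$, because the neighbors of $z$ lie on one side of $H$. It suffices to show that $\rem_\HH(G)\le n-m$ in the Yes case and $\rem_\HH(G)\ge n-m/2$ in the No case.

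Suppose that $G-E'$ is $\HH$-free. For each $f\in E'$ we pick a vertex of $\GG$ that lies in every hyperedge $e$ with $f\in E(H_e)$. If $f$ has an end in $V(\GG)$, pick that end. Otherwise, as $S$ is independent, $f$ has a new vertex as an end and lies in just one $H_e$, so pick any vertex of $e$. Since $E'$ meets every $H_e$, the vertices that were not picked form an independent set of $\GG$. In the No case we get $|E'|\ge n-m/2$.

Now let $I$ be a scattered set of size $m$. Obtain $G'$ from $G$ by deleting the at most $n-m$ edges $zv$ with $v\in V(\GG)\setminus I$. We make two observations about $G-S$.

First, $G-S$ is good. Two hyperedges share at most one vertex, so each edge of $G-S$ lies in exactly one copy $H_e$. A cycle of length at most $g$ in $G-S$ that uses several copies would give a closed non-backtracking walk of length at most $2g$ in the incidence graph of $\GG$, which is impossible. Any two edges of a $2$-connected graph lie on a common cycle. Hence each $2$-connected subgraph of $G-S$ on at most $g$ vertices lies in one $H_e-S$, and so belongs to $\CC$.

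Second, distinct vertices of $I$ are at distance at least $2\lambda$ in $G-S$. To see this, cut a path between them at the vertices of $V(\GG)$. Each segment joins two neighbors of $z$ within one $H_e-S$, so it has length at least $\lambda$. There are at least two segments, because $I$ is scattered.

Suppose that $G'$ contains a copy $H'$ of a member of $\HH$. By the first observation, $(H',S\cap V(H'))$ is admissible. The minimality of $s$ gives $S\subseteq V(H')$. All neighbors of $z$ in $H'$ belong to $I$, so the second observation gives $\lambda(H',S,z)\ge2\lambda>\lambda$. This contradicts the choice of $\lambda$. Hence $G'$ is $\HH$-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:girth}]
Suppose first that the family $\HH'$ of bipartite members of $\HH$ is nonempty. Let $\CC$ be the class of forests, so that a graph is good exactly when it has no cycle of length at most $g$. No member of $\HH'$ is good, and deleting one side of a member leaves a good graph. By Lemma \ref{lem:reduction}, $\HH'$ is gap-hard on bipartite inputs. For such inputs $\rem_\HH(G)=\rem_{\HH'}(G)$.

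If $\HH$ has no bipartite member, then NP-hardness is the theorem of \cite{ASS}. Suppose that $\HH$ is also finite, and let $c+1\ge3$ be the least chromatic number of a member. Apply Lemma \ref{lem:reduction} with the class of $c$-colorable graphs and $g=\max_{H\in\HH}v(H)$, taking $S$ to be a color class of a $(c+1)$-colored member.
\end{proof}

\section{Hardness for Families of Forests}\label{sec:forests}

For a graph $H$ that is not a star forest, let $\kappa(H)$ be the largest order of a component of $H$ that is not a star. We prove the following more general form of Theorem \ref{thm:forests}.

\begin{theorem}\label{thm:kappa}
Suppose that $\HH$ contains no star forest, and that the minimum of $\kappa(H)$ over $H\in\HH$ is attained by a forest. Then $\HH$ is gap-hard.
\end{theorem}

We use two known results.

\begin{lemma}[Erd\H os--S\'os theorem with equality, \cite{RS}]\label{lem:ES}
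Let $T$ be a $k$-vertex tree that is not a star. Every $T$-free graph $J$ has $e(J)\le\frac{k-2}{2}\,v(J)$, with equality only if $J$ is a disjoint union of copies of $K_{k-1}$.
\end{lemma}

\begin{lemma}[Petrank \cite{Petrank}]\label{lem:3DM}
There are $\Delta,\varepsilon_0>0$ for which the following is NP-hard. Given a $3$-partite $3$-uniform hypergraph with parts of equal size and maximum degree at most $\Delta$, distinguish the case that it has a perfect matching from the case that every matching misses at least an $\varepsilon_0$-fraction of the vertices.
\end{lemma}

Fix $k\ge4$ and put $q=k-1$. Lemma \ref{lem:3DM} also holds for $q$-uniform hypergraphs, as we may replace each vertex of the third part by $q-2$ copies.

Our gadget is made of the diamonds of Kirkpatrick and Hell \cite{KH}. A {\em chain} consists of vertices $z_0,\dots,z_k$ and disjoint cliques $W_1,\dots,W_k$ of size $q-1$, with $W_i$ completely joined to $z_{i-1}$ and $z_i$. Its {\em interior} is obtained by removing $z_0$ and $z_k$. Let $\Gamma$ be a bipartite multigraph with {\em element nodes} of degree at most $\Delta$ on one side and {\em set nodes} of degree $q$ on the other. The graph $G(\Gamma)$ has one chain for each edge of $\Gamma$. Each element node is a vertex of $G(\Gamma)$, and serves as $z_0$ in all its chains. For each set node, the $q$ vertices $z_k$ of its chains are joined into a clique. We call this vertex or clique the {\em core} of the node. The {\em piece} of a node is the subgraph induced by its core and the interiors of its chains.

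The next lemma makes Lemma \ref{lem:ES} stable on these graphs. The idea of realizing local statistics exactly by gluing is familiar from the theory of graph limits, see \cite{Elek}. Let $u(J)$ be the number of vertices of $J$ whose component is not $K_q$.

\begin{lemma}\label{lem:stability}
There is $K=K(k,\Delta)>0$ such that for every $k$-vertex tree $T$ that is not a star, every $\Gamma$, and every $T$-free spanning subgraph $J$ of $G(\Gamma)$,
\[
e(J)\le\frac{k-2}{2}\,v(J)-\frac{u(J)}{K}.
\]
\end{lemma}

\begin{proof}
There are finitely many choices of $T$, so fix one. Distinct cores are at distance at least $2k$, so each copy of $T$ in $G(\Gamma)$ lies in one piece. Fix a labeling of the vertices of the chain, and number the chains at each node. The {\em pattern} of a node is the restriction of $J$ to its piece, as a labeled graph. There are finitely many possible $T$-free patterns. Let $x_p$ be the number of nodes with pattern $p$.

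The vector $x$ is nonnegative. It also satisfies one linear equation for each spanning subgraph $\sigma$ of the interior of a chain: the number of chains showing $\sigma$, counted at element nodes, equals the number counted at set nodes. Let $\Lambda$ be the cone of nonnegative real solutions of these equations.

Conversely, every integer vector $x\in\Lambda$ arises in this way. Take $x_p$ copies of each pattern $p$. Pair the chains of element nodes with chains of set nodes showing the same $\sigma$, and identify the interiors in each pair. The result is a spanning subgraph of some $G(\Gamma')$ with the prescribed patterns. It is $T$-free because all its pieces are.

Assign each vertex to a nearest core, breaking ties in favor of the element node. The pattern of that node determines the degree of the vertex in $J$, and whether its component is $K_q$. Hence $v(J)$, $e(J)$ and $u(J)$ are fixed linear forms in $x$. So is $\psi=\frac{k-2}{2}v(J)-e(J)$. By Lemma \ref{lem:ES}, every integer vector of $\Lambda$ has $\psi\ge0$, and has $u=0$ if $\psi=0$. The rational polyhedral cone $\Lambda$ is generated by finitely many integer vectors. Choose $K$ so that $u\le K\psi$ on all of them. Then $u\le K\psi$ on $\Lambda$.
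\end{proof}

\begin{lemma}\label{lem:packing}
Let $\Gamma$ be the incidence graph of a $q$-uniform hypergraph $\GG$. If $\GG$ has a perfect matching, then $G(\Gamma)$ has a $K_q$-factor. If a collection of disjoint copies of $K_q$ misses $u$ vertices of $G(\Gamma)$, then some matching of $\GG$ misses at most $qu$ vertices.
\end{lemma}

\begin{proof}
The copies of $K_q$ in $G(\Gamma)$ are the cores of set nodes and the sets $W_i\cup\{z_{i-1}\}$ and $W_i\cup\{z_i\}$. Given a perfect matching, take the core and all sets $W_i\cup\{z_{i-1}\}$ for its hyperedges, and all sets $W_i\cup\{z_i\}$ for the other hyperedges. This is a $K_q$-factor.

Now consider any collection of disjoint copies. If it covers the interior of a chain, then its $k$ cliques in that chain cover $z_1,\dots,z_{k-1}$ and exactly one of $z_0,z_k$. Call a hyperedge {\em chosen} if its core is in the collection and the interiors of all its chains are covered. The chains of a chosen hyperedge cover all its elements, so the chosen hyperedges form a matching.

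Let $y$ be an element missed by this matching. Either $y$ is uncovered, or it is covered within a chain leading to a hyperedge $e\ni y$ that is not chosen. In the latter case the piece of $e$ has an uncovered vertex. Indeed, otherwise the core of $e$ is not in the collection, and the chain covers both of its ends. Each uncovered vertex accounts for at most $q$ elements $y$ in this way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
Let the forest $F\in\HH$ attain the minimum $k=\kappa(F)\ge4$, and let $T_1,\dots,T_j$ be its components that are not stars. Take a $q$-uniform instance of Lemma \ref{lem:3DM} with $n$ vertices, where we may assume that $n$ is large. Let $\Gamma$ be its incidence graph and $G=G(\Gamma)$. Obtain $G^+$ from $G$ by adding $e(G)+v(F)$ disjoint stars with $v(F)$ leaves each. Then $G^+$ has bounded degree and $O(n)$ edges. Put $m=e(G)-\frac{k-2}{2}v(G)$.

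If the instance has a perfect matching, keep a $K_q$-factor of $G$ and all the stars. In any subgraph of the result, a component that is not a star has fewer than $k$ vertices. So the result is $\HH$-free, and $\rem_\HH(G^+)\le m$.

Suppose instead that every matching misses $\varepsilon_0n$ vertices, and let $G^+-E'$ be $\HH$-free. We show that $|E'|\ge m+\Omega(n)$. This is clear if $|E'|>e(G)$. Otherwise $v(F)$ of the stars are intact, so $G-E'$ does not contain disjoint copies of $T_1,\dots,T_j$. Trying to embed these trees one after another, we find an index $i$ and at most $v(F)$ vertices that meet all copies of $T_i$ in $G-E'$. Delete the $O(1)$ edges at these vertices, to get a $T_i$-free spanning subgraph $J$ of $G$. It is $T$-free for any $k$-vertex tree $T\supseteq T_i$, and such a tree is not a star. Lemma \ref{lem:packing} gives $u(J)\ge\varepsilon_0n/q$. By Lemma \ref{lem:stability},
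\[
|E'|\ge e(G)-e(J)-O(1)\ge m+\frac{\varepsilon_0n}{qK}-O(1).\qedhere
\]
\end{proof}

\section{A Polynomial Algorithm for Tripods}\label{sec:tripod}

We deduce Theorem \ref{thm:tripod} from the following result, in which subgraphs need not be spanning. A graph $Z$ of maximum degree at most $2$ is a disjoint union of cycles and paths, and $v(Z)-e(Z)$ is the number of paths.

\begin{theorem}\label{thm:cover}
Given a graph $G$ and a list $\BB$ of nonempty vertex sets, each inducing a connected subgraph of $G$, one can find in polynomial time the minimum of $v(Z)-e(Z)$ over all subgraphs $Z$ of maximum degree at most $2$ that meet every $B\in\BB$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:tripod}]
Let $\BB$ consist of the balls of radius $\ell-1$ in $G$, and let $\mu$ be the minimum in Theorem \ref{thm:cover}. We claim that $\ex(G,\TT_\ell)=v(G)-\mu$.

Let $Z$ attain $\mu$. Join each vertex outside $Z$ to one neighbor that is closer to $V(Z)$, called its parent. Together with $Z$ this gives $v(G)-\mu$ edges. A non-backtracking walk that starts by moving from a parent to a child must continue in this way, so it has length at most $\ell-1$. Hence each vertex has at most two edges that can start a non-backtracking walk of length $\ell$, and the graph is $\TT_\ell$-free.

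Conversely, let $J$ be a $\TT_\ell$-free spanning subgraph of $G$. Perform $\ell-1$ rounds, in each of which all current leaves are deleted, except that a component which is a single edge loses only one end. The remaining graph $Z$ meets every ball in $\BB$. Each deleted vertex takes one edge with it, so $e(J)=v(G)-v(Z)+e(Z)$. Suppose that some vertex has degree at least $3$ in $Z$. In its component, every vertex that survived a round had degree at least $2$ before that round. Going back through the rounds, we can therefore extend each of three edges at this vertex to a non-backtracking walk of length $\ell$ in $J$, a contradiction. So $Z$ has maximum degree at most $2$, and $e(J)\le v(G)-\mu$.
\end{proof}

We turn to Theorem \ref{thm:cover}. Call a subgraph $Z$ of $G$ a {\em cover} if it meets every $B\in\BB$, whatever its degrees. The {\em defect} of a vertex is $\df_Z(v)=|d_Z(v)-2|$ if $v\in V(Z)$. If $v\notin V(Z)$, we put $\df_Z(v)=d_Z(v)=0$. The total defect $\df(Z)=\sum_v\df_Z(v)$ is always even, and it equals $2(v(Z)-e(Z))$ if all degrees are at most $2$. Deleting an edge at a vertex of degree at least $3$ does not increase $\df(Z)$. So our task is to find a cover of minimum defect.

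Let $Z$ be a cover and let $Y$ be any subgraph of $G$. A vertex $v\in V(Z)$ is {\em active} in the following four cases. In each we define a {\em move at $v$ towards $Y$}, which modifies $Z$.
\begin{enumerate}
\item[(a)] $v\in V(Y)$, $d_Z(v)\le1$ and $d_Z(v)<d_Y(v)$. Add an edge of $Y$ at $v$ that is not in $Z$, together with its other end.
\item[(b)] $d_Z(v)\ge3$ and $d_Z(v)>d_Y(v)$. Delete an edge at $v$ that is not in $Y$.
\item[(c)] $v\notin V(Y)$, $d_Z(v)\le1$, and $Z-v$ is a cover. Delete $v$.
\item[(d)] $v\notin V(Y)$, $d_Z(v)\le1$, and some $B\in\BB$ has $B\cap V(Z)=\{v\}$. Add a shortest path in $G[B]$ from $v$ to $V(Y)$. This move is defined only when $Y$ is a cover.
\end{enumerate}
We record the properties of these moves.
\begin{enumerate}
\item[(M1)] The result is a cover, and no vertex of $Y$ is deleted.
\item[(M2)] A move either deletes an isolated vertex, or lowers the defect of $v$ by $1$ and changes the defect of exactly one other vertex by $1$. So $\df(Z)$ stays the same or drops by $2$. It drops whenever the move lowers the degree of a vertex other than $v$ whose degree was at least $3$.
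\item[(M3)] A vertex $v$ that is not active has $\df_Z(v)\le\df_Y(v)$.
\item[(M4)] Moves (a)--(c) decrease $|E(Z)\triangle E(Y)|+|V(Z)\setminus V(Y)|$, and move (d) increases $|V(Z)\cap V(Y)|$. By (M1), every sequence of moves therefore has polynomial length.
\end{enumerate}

\begin{lemma}\label{lem:exchange}
Let $Y$ and $Z$ be covers. Let $r:V(G)\to\{0,1,2\}$ have support $U$, and suppose that
\begin{equation}\label{eq:reserve}
d_Z(v)\ge2+r(v)\qquad\text{for all }v\in U.
\end{equation}
Then there is a cover $Z'$ containing $U\cup(V(Y)\cap V(Z))$ such that one of the following holds.
\begin{enumerate}
\item[(i)] $\df(Z')=\df(Z)-2$, and $Z'$ satisfies \eqref{eq:reserve}, except that one inequality may fail by $1$.
\item[(ii)] $\df(Z')\le\sum_v\max\{\df_Y(v),r(v)\}$, and $Z'$ satisfies \eqref{eq:reserve}.
\end{enumerate}
\end{lemma}

\begin{proof}
Make moves towards $Y$, but never at a vertex $v\in U$ whose degree is exactly $2+r(v)$. Stop when the defect drops or no permitted move remains. By (M2), \eqref{eq:reserve} holds until the defect drops, and the move that makes it drop breaks at most one inequality, by $1$. This gives (i). If no permitted move remains, then (M3) gives (ii).
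\end{proof}

Suppose that we have a cover of defect $D$ and look for a better one. The algorithm collects vertices that the better cover may be assumed to contain. The first source of such vertices is as follows.

\begin{lemma}\label{lem:permanent}
Let $Y$ and $Z$ be covers containing a set $R$, with $\df(Y)<D$ and $\df(Z)\le D$. If $d_Z(v)\ge3$, then some cover of defect less than $D$ contains $R\cup\{v\}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:exchange} with $r=\mathbf 1_v$. In case (i) we are done. In case (ii) we have $\df(Z')\le\df(Y)+1$, and hence $\df(Z')\le\df(Y)$ by parity.
\end{proof}

This suggests a wider goal. Given $R$ and an even number $D$, call a subgraph $Z$ {\em successful} if $\df(Z)<D$, or if $\df(Z)\le D$ and some vertex outside $R$ has degree at least $3$ in $Z$. The next lemma shows that case (d) does not obstruct this wider goal.

\begin{lemma}\label{lem:temporary}
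Let $R\subseteq P$, and let $X$ be a cover containing $P$ with $\df(X)\le D$. Let $w\in V(X)$ be such that $d_X(w)\le1$ and $X-w$ is not a cover. If some successful cover contains $P$, then some successful cover contains $P\cup\{w\}$.
\end{lemma}

\begin{proof}
Let $Y$ be a successful cover containing $P$, and assume that $w\notin V(Y)$. Choose $B\in\BB$ with $B\cap V(X)=\{w\}$. Let $Q$ be a shortest path in $G[B]$ from $w$ to $V(Y)$, and let $x$ be its last vertex. Then $Q$ meets $X$ only in $w$ and meets $Y$ only in $x$. In particular $x\notin R$. The covers $X'=X\cup Q$ and $Y'=Y\cup Q$ both contain $P\cup\{w\}$. Also $\df(X')=\df(X)\le D$ and $\df_{X'}(x)=1$.

If $d_Y(x)\le1$, then $\df(Y')=\df(Y)$ and $Y'$ is successful. Otherwise $\df(Y')=\df(Y)+2$ and $d_{Y'}(x)\ge3$, so $Y'$ is successful if $\df(Y)<D$.

In the remaining case $\df(Y')=D+2$, and some $y\notin R$ has $d_Y(y)\ge3$. Put $r=\mathbf 1_x+\mathbf 1_y$. Then $Y'$ satisfies \eqref{eq:reserve}, even if $x=y$. Apply Lemma \ref{lem:exchange} with $Y'$ in the role of $Z$ and $X'$ in the role of $Y$. The resulting cover $Z'$ contains $P\cup\{w\}$, and in both cases one of $x,y$ has degree at least $3$ in it. In case (i), $\df(Z')=D$. In case (ii), since $\df_{X'}(x)=1$, we have $\df(Z')\le\df(X')+1$, and hence $\df(Z')\le D$ by parity. So $Z'$ is successful.
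\end{proof}

If we ignore $\BB$, then finding a successful subgraph is a matching problem. We use the following classical consequence of T\textup{u}tte's reduction \cite{Tutte} (see also \cite[Appendix]{GLS}). Given a graph with an upper bound on the degree of each vertex, a subgraph that obeys the bounds and has the most edges can be found in polynomial time.

\begin{lemma}\label{lem:query}
Given $D$, $R$ and $P$, one can find in polynomial time a successful subgraph containing $P$, not necessarily a cover, or decide that there is none.
\end{lemma}

\begin{proof}
By deleting edges, any successful subgraph can be turned into a successful one in which all degrees are at most $2$, except that one vertex $y\notin R$ may have degree $3$. Indeed, fix such a vertex $y$ if there is one, and repeatedly delete an edge at a vertex that exceeds its bound. If this lowers the degree of $y$ below $3$, then the defect drops below $D$. A subgraph $Z$ obeying these bounds is successful if and only if $2(v(Z)-e(Z))<D$.

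So it suffices, for each choice of $y$ (or of no $y$), to maximize $e(Z)-v(Z)$ over the subgraphs that contain $P$ and obey the bounds. Attach to each $v\notin P$ a new triangle $va_vb_v$, with degree bound $1$ at $a_v$ and $b_v$. For $v=y$ we instead require $y\in V(Z)$ and attach nothing. The triangle at $v$ can contribute two edges if no edge of $G$ is used at $v$, and exactly one edge otherwise. Hence the largest number of edges in the new graph is a known constant plus the desired maximum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Start with the edgeless spanning subgraph, which is a cover of defect $2v(G)$. It suffices to give a polynomial procedure which, given a cover of defect $D$, finds a cover of smaller defect or decides that none exists.

The procedure maintains a cover $X$ with $\df(X)\le D$ and sets $R\subseteq P\subseteq V(X)$, which are initially empty. It keeps two invariants.
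\begin{enumerate}
\item[(I1)] If some cover has defect less than $D$, then some such cover contains $R$.
\item[(I2)] If some successful cover contains $R$, then some successful cover contains $P$.
\end{enumerate}
In each round, use Lemma \ref{lem:query} to look for a successful subgraph $Y$ containing $P$. If there is none, then by (I1) and (I2) no cover has defect less than $D$, and we stop.

Otherwise, apply moves (a)--(c) to $X$ towards $Y$, until $X$ is successful or some vertex $w$ falls under case (d). These moves keep $P\subseteq V(X)$ and $\df(X)\le D$. We claim that one of the two events occurs. Suppose that no vertex is active and $\df(X)=D$. By (M3), $\df(Y)=D$ and $\df_X(v)=\df_Y(v)$ for all $v$. As $Y$ is successful, some $y\notin R$ has $d_Y(y)\ge3$. Then $\df_X(y)\ge1$, and $d_X(y)\le1$ would make $y$ active. Hence $d_X(y)\ge3$, and $X$ is successful.

The round ends in one of three ways.
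\begin{itemize}
\item If $\df(X)<D$, output $X$.
\item If some $v\notin R$ has $d_X(v)\ge3$, add $v$ to $R$ and reset $P$ to $R$. Then (I1) holds by Lemma \ref{lem:permanent}, and (I2) is trivial.
\item Otherwise some $w$ falls under case (d). Since $w\notin V(Y)$, we have $w\notin P$. Add $w$ to $P$. Then (I2) holds by Lemma \ref{lem:temporary}.
\end{itemize}
Each round that does not stop increases $(|R|,|P|)$ lexicographically. So there are at most $(v(G)+1)^2$ rounds, and each takes polynomial time by (M4) and Lemma \ref{lem:query}.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:concluding}

Our results do not give a complete answer to Problem \ref{prob:main}, even for finite families. Among the finite families with no star forest, those left unclassified contain both a forest and a graph with a cycle. Theorems \ref{thm:kappa} and \ref{thm:tripod} show that such families can be either hard or easy. The forest in each of our easy families is a subdivision of $K_{1,3}$, which suggests the following replacement for Problem \ref{prob:finite}.

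\begin{problem}
Let $\HH$ be a nonempty finite family containing no forest all of whose components are stars, paths or subdivisions of $K_{1,3}$. Is computing $\rem_\HH(G)$ NP-hard?
\end{problem}

A classification of all finite families would have to settle the case $\HH=\{K_{1,3},C_3,C_4\}$. This asks for a largest simple $2$-matching with no cycle of length at most $4$, and its complexity is a long-standing open question (see \cite{NT}).

Finally, it is conjectured in \cite{GLShyper} that for $k\ge3$ the edge-deletion problem is NP-hard for every $k$-uniform hypergraph other than a matching. The proof of Lemma \ref{lem:reduction} uses the fact that two edges at $z$ share no other vertex, so it does not settle this conjecture.

\end{document}
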